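\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Asymptotic Cycles of the Ergodic Components of Translation Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic cycles of the invariant measures of a translation flow of genus $g$ span an isotropic subspace of homology. For this reason a minimal flow has at most $g$ ergodic components. We study which subspaces occur. For $g\geq 3$, we prove that the Lagrangian subspaces arising from minimal flows with $g$ ergodic components form a set of Hausdorff dimension exactly $\frac12\lfloor 11(g-1)/3\rfloor$. We also prove that for $2\leq k\leq g$, almost no isotropic subspace of dimension $k$ lies in the span of the asymptotic cycles of a single flow.

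The dimension is found by a weighted count of tori and cylinders, akin to the counts of minimal and periodic components made by Naveh (\cite{Naveh}) and Lindsey (\cite{Lindsey}).
\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g$. A translation structure $X$ on $S$ is given by a complex structure and a nonzero holomorphic form $dx+i\,dy$. Its vertical flow divides $S$ into finitely many periodic and minimal components, and a minimal component may divide further, measurably, into ergodic components. Each invariant measure has an \textit{asymptotic cycle} in $H=H_1(S;\R)$, the class Poincar\'e dual to its flux. Let $V(X)\subset H$ be the span of these cycles. It is isotropic for the intersection form. When the flow is minimal, $\dim V(X)$ is the number of ergodic measures, so this number takes its largest possible value, $g$, exactly when $V(X)$ is Lagrangian.

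Let $\cK_g$ be the set of Lagrangian subspaces of the form $V(X)$, and let $\cK_g^{min}\subset\cK_g$ consist of those for which the flow can be taken to be minimal. Both lie in the Lagrangian Grassmannian of $H$, a manifold of dimension $g(g+1)/2$.

\begin{theorem}\label{t:main}
Fix $g\geq 3$. The sets $\cK_g$ and $\cK_g^{min}$ have Hausdorff dimension and packing dimension equal to
$$\frac12\left\lfloor\frac{11(g-1)}{3}\right\rfloor.$$
The set $\cK_2$ has Hausdorff dimension and packing dimension $2$.
\end{theorem}

For subspaces of any dimension, and for each stratum separately, we have an upper bound.

\begin{theorem}\label{t:subspaces}
Fix $2\leq k\leq g$ and a stratum of genus $g$ and complex dimension $d$. The $k$-dimensional subspaces of $H$ that lie in $V(X)$ for some $X$ in this stratum form a set of packing dimension at most
$$k(g-k)+d/2.$$
Consequently, Lebesgue almost every isotropic subspace of dimension $k$ is contained in $V(X)$ for no translation structure $X$.
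\end{theorem}

The possible \emph{numbers} of components have been studied at length. Katok (\cite{Katok}) deduced the bound $g$ from isotropy. Sataev (\cite{Sataev}) showed that it is attained, and Fickenscher (\cite{Fickenscher}) attained it in every Rauzy class. Naveh (\cite{Naveh}) gave sharp bounds for the numbers of periodic and minimal components in each stratum, and Lindsey (\cite{Lindsey}) determined all possibilities in the hyperelliptic components. The size of the set of \emph{parameters} at which unique ergodicity fails has been studied in \cite{MasurSmillie, Masur, AthreyaChaika, ChaikaMasur}. The theorems above concern the position of the components in homology, and they show that isotropy is far from being the only constraint on it. We know of no earlier computation of the size of $\cK_g$. We do not determine the exact dimension when $2\leq k<g$.

The ratio $11/3$ has a combinatorial source. Under renormalization, a flow with $g$ ergodic components looks like a union of tori and cylinders. We record their arrangement in a graph modeled on Lindsey's invariant component diagram. Each homology class of cylinders contributes $1$ to twice the dimension, and each torus with three boundary curves contributes $4$. In the best graphs, two tori and three cylinders account for each increase of the genus by $3$. Lindsey's diagrams are trees, whereas these graphs have many cycles. Accordingly, Theorem \ref{t:subspaces} bounds the part of $\cK_g$ coming from $\mathcal{H}^{hyp}(2g-2)$ and $\mathcal{H}^{hyp}(g-1,g-1)$ by the dimensions $g$ and $g+\frac12$, which are below the full dimension once $g\geq4$.

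Several of our methods come from earlier work. The use of Hodge norms and stable limits to study ergodic components follows Forni (\cite{Forni}) and McMullen (\cite{McMullen}). The weighted count of net points in Section \ref{s:upper} adapts the method of Eskin, Mirzakhani and Rafi (\cite{EM, EMR}) to the quotient of Teichm\"uller space by the Torelli group. The construction in Section \ref{s:lower} combines Penner's twists (\cite{Penner}) with rapidly growing parameters, as in Keane's examples (\cite{Keane}). Section \ref{s:words} uses graphs of words, as in \cite{Boshernitzan} and \cite{FZ}.

\subsection*{Background}

Write $\langle\cdot,\cdot\rangle$ for the intersection form, and let $|\cdot|$ be a Euclidean norm on $H$ for which some integral symplectic basis is orthonormal. The distance from a vector $u$ to a Lagrangian $V$ is the maximum of $|\langle u,v\rangle|$ over unit vectors $v\in V$. The distance between Lagrangians is
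$$\dist(V,V')=\max\{|\langle v,v'\rangle| : v\in V,\ v'\in V',\ |v|=|v'|=1\}.$$
Packing dimension is at least Hausdorff dimension and at most upper box dimension. It is stable under countable unions and subadditive under products.

Invariant measures are finite, and are carried by the trajectories that miss the cone points.

\begin{theorem}[\cite{Katok}]
The space $V(X)$ is isotropic. If the vertical flow is minimal, the asymptotic cycles of its ergodic probability measures are linearly independent.
\end{theorem}

Choose finitely many invariant measures whose cycles span $V(X)$, using area measure on the periodic components. Adding their transverse measures to $|dx|$ gives a translation structure in the same stratum, with the same oriented leaves and hence the same space $V(X)$. We will therefore always assume that
\begin{equation}\label{e:density}
\text{each $v\in V(X)$ is dual to a closed form $f\,dx$, with $f$ bounded and invariant.}
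\end{equation}

Let $g\geq2$, and let $\cT(S)$ be Teichm\"uller space with the Teichm\"uller metric. Its quotient by the Torelli group, the kernel of the action of the mapping class group on $H$, is \textit{Torelli space}. For $Z\in\cT(S)$, the \textit{Hodge norm} $\|v\|_Z$ is the least $L^2$ norm of a closed form dual to $v$, and it is attained by the harmonic form. It depends only on the image of $Z$ in Torelli space, and $|\langle v,w\rangle|\leq\|v\|_Z\|w\|_Z$. When $Z$ moves a distance $t$, Hodge norms change by a factor of at most $e^t$, while hyperbolic lengths $\ell$ and extremal lengths change by a factor of at most $e^{2t}$. A simple closed curve $c$ satisfies
$$\|c\|^2\leq\Ext(c),\qquad \frac{\ell(c)^2}{4\pi(g-1)}\leq\Ext(c)\leq\tfrac12\ell(c)e^{\ell(c)/2};$$
see \cite{Maskit} for the last inequality. By the Bers embedding, balls of a fixed small radius are uniformly bi-Lipschitz to balls in normed spaces. Hence a $1$-separated subset of a ball of radius $R\geq1$ has at most $e^{C_0R}$ points. The letter $C_0$ will always denote a constant depending only on $g$, whose value may change from line to line.

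Let $\cC$ be a multicurve. Fenchel--Nielsen coordinates assign to $Z$ a point $z\in\cT(S-\cC)$, where $S-\cC$ is regarded as a punctured surface, and a point $\zeta_c=\theta_c+i/\ell(c)$ of the upper half-plane $\mathbb{H}$ for each $c\in\cC$. We normalize the twist $\theta_c$ so that the Dehn twist adds $1$ to it, and we give $\mathbb{H}$ the metric $|d\zeta|/(2\operatorname{Im}\zeta)$.

\begin{theorem}[\cite{Minsky}]\label{t:minsky}
There is $\delta_0>0$ such that, on the set where every curve of $\cC$ has length at most $\delta_0$, the Teichm\"uller distance differs by at most $C_0$ from the sup distance on $\cT(S-\cC)\times\mathbb{H}^{\cC}$.
\end{theorem}

We take $\delta_0$ small enough that distinct simple closed geodesics of length at most $\delta_0$ are disjoint. Finally, put
$$h(1)=2,\qquad h(2)=4,\qquad h(g)=\lfloor 11(g-1)/3\rfloor\quad\text{for } g\geq3.$$

\section{Component diagrams and the upper bound}\label{s:upper}

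In this section $g\geq2$ and $V=V(X)$ is Lagrangian. Let $X_t$ be the image of $X$ under $\operatorname{diag}(e^t,e^{-t})$, and let $\|\cdot\|_t$ be its Hodge norm.

\begin{lemma}\label{l:contraction}
There is a constant $K$ such that $\|v\|_t\leq Ke^{-t}|v|$ for $v\in V$ and $t\geq0$. As $t\to\infty$, we have $\|v\|_{t+s}=(1+o(1))e^{-s}\|v\|_t$, uniformly in $v\in V$ and $s\geq0$.
\end{lemma}

\begin{proof}
The $L^2$ norm of $f\,dx$ on $X_t$ is $e^{-t}$ times its norm on $X$, so the first claim follows from \eqref{e:density}. The Euclidean norms $e^t\|\cdot\|_t$ on $V$ are thus bounded. They are also nondecreasing in $t$, so they converge.
\end{proof}

Call a multicurve \textit{admissible} if each component of its complement has genus $0$ or $1$.

\begin{lemma}\label{l:genusone}
Fix $0<\delta<\delta_0$. For all large $t$, the simple closed geodesics of length less than $\delta$ on $X_t$ form an admissible multicurve.
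\end{lemma}

\begin{proof}
Let $v\in V$ satisfy $\|v\|_t=1$, and write its harmonic form as $p\,dx+q\,dy$ in the coordinates of $X_t$. The squared norm of this form on $X_{t-1}$ is $e^2\int p^2+e^{-2}\int q^2$. It is at least $\|v\|_{t-1}^2=e^2(1-o(1))$. Since $\int p^2+\int q^2=1$, we get $\int q^2=o(1)$. Hence the harmonic forms $\eta,\eta'$ of any two unit vectors of $V$ satisfy
\begin{equation}\label{e:wedge}
\int_{X_t}|\eta\wedge\eta'|=o(1).
\end{equation}

If the lemma fails, some sequence $X_{t_n}$ with $t_n\to\infty$ converges to a stable curve that has a component $Y$ of geometric genus at least $2$. Remove the nodes from $Y$. A bounded sequence of harmonic forms on $X_{t_n}$ has a subsequence converging on compact subsets of $Y$ to an $L^2$ harmonic form, which extends to the smooth compactification $\overline Y$. Every harmonic form on $\overline Y$ is such a limit. Indeed, represent its class by a closed form with compact support in $Y$, transplant this form to $X_{t_n}$, and take harmonic representatives. These have bounded norm and the correct periods on $Y$.

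Pass to a subsequence along which the harmonic forms of orthonormal bases of $V$ converge, and let $W$ be the span of the limits. Because $V$ is Lagrangian, $H$ is the orthogonal sum of $V$ and its image under the Hodge star. Therefore $W+{*W}$ contains every harmonic form on $\overline Y$. By \eqref{e:wedge}, any two elements of $W$ have identically zero wedge product. The ratio of the corresponding holomorphic forms is then real, hence constant. So $\dim W\leq1$, and $\overline Y$ has genus at most $1$, a contradiction.
\end{proof}

The \textbf{component diagram} of an admissible multicurve $\cC$ is the graph with a vertex for each component of $S-\cC$ and an edge for each curve. We call the components of genus one \textit{tori}. For a torus $Y$, let $r_Y$ be the dimension of the span of its boundary curves in $H$. Let $p$ be the number of distinct nonzero homology classes, up to sign, among the curves of $\cC$. The \textbf{weight} of $\cC$ is
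$$w=p+\sum_{\text{tori } Y}(2+r_Y).$$

\begin{lemma}\label{l:weight}
Every admissible multicurve has weight at most $h(g)$.
\end{lemma}

\begin{proof}
Let $j$ be the first Betti number of the diagram, so that there are $m=g-j$ tori. If $j=0$, then $w=2g\leq h(g)$. Otherwise, delete vertices of valence one repeatedly. The deleted edges are null-homologous, so a deleted torus has $r_Y=0$, and a torus whose remaining valence is $v$ has $r_Y\leq v-1$. The two edges at a vertex of remaining valence two are homologous up to sign. If $j=1$, it follows that $w\leq1+3m=3g-2\leq h(g)$.

Let $j\geq2$ and suppress the vertices of valence two. The resulting graph has at most $2j-2$ vertices, all with valence $v\geq3$, and it has $3j-3-\sum(v-3)$ edges. This number bounds $p$. A torus among these vertices has $r_Y\leq2+(v-3)$, and every other torus has $r_Y\leq1$. Thus
$$w\leq 3j-3+3m+\min(m,2j-2)\leq 3g-3+\frac{2m+(2j-2)}{3}=\frac{11(g-1)}{3}.\qedhere$$
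\end{proof}

We will show that the weight bounds the rate at which the rays $X_t$ spread out in Torelli space. Let $\cN$ be a maximal $1$-separated subset of Torelli space, and define
$$G(Z)=\prod_{\pm c}\max\bigl(1,\delta_0/\ell_c(Z)\bigr)^{1/2}.$$
The product is over primitive integral homology classes up to sign, and $\ell_c$ is the length of the shortest simple closed geodesic in the class $c$. At most $3g-3$ factors differ from $1$. Thus $G\geq1$ is a function on Torelli space, and $\log G$ is $C_0$-Lipschitz.

Given $\delta'<\delta<\delta_0$, call a surface \textit{clean} if it has no simple closed geodesic with length in $[\delta',\delta]$, and those shorter than $\delta'$ form an admissible multicurve. Given also $\epsilon>0$ and positive integers $T,n$, put $L=nT$. Call a Teichm\"uller segment $(X_t)_{0\leq t\leq L}$ \textit{good} if
\begin{enumerate}
\item some Lagrangian $V$ satisfies $\|v\|_{t+s}\leq2e^{-s}\|v\|_t$ for all $v\in V$ and $0\leq t\leq t+s\leq L$;
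\item both endpoints, and all but at most $\epsilon n$ of the surfaces $X_{kT}$, are clean.
\end{enumerate}

\begin{lemma}\label{l:block}
For every $0<\epsilon<1$ and $0<\delta<\delta_0$, there are integers $T,n\geq1/\epsilon$ and a number $0<\delta'<\delta$ such that every $Z\in\cN$ satisfies
$$\sum_{Z'}G(Z')\leq e^{(h(g)+C_0\epsilon)L}\,G(Z).$$
The sum is over those $Z'\in\cN$ for which some good segment begins within distance $1$ of $Z$ and ends within distance $1$ of $Z'$.
\end{lemma}

\begin{proof}
We will take $T$ large, then $n$ large, and then $\delta'$ small. Constants $C$ depend only on $g$ and $\delta$.

Lift $Z$ and the segments to $\cT(S)$. If $\delta'e^{2L+4}<\delta$, then all clean points on these segments have the same multicurve $\cC$ of geodesics shorter than $\delta'$. Use the coordinates $(z,(\zeta_c))$ of Theorem \ref{t:minsky}. After applying a mapping class, we may assume that $\cC$ is one of finitely many multicurves, and that the starting values of $z$ lie within distance $C$ of a fixed point $z_0$. All values of $z$ then lie in a compact set independent of $\delta'$. On this set, as $\delta'\to0$, the hyperbolic metric of a clean point converges uniformly, outside the collars of $\cC$, to the cusped metric $z$.

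Let $P$ be the group of mapping classes of $S-\cC$ that fix every puncture. By Mumford's compactness theorem, at each clean point $X_{kT}$ the coordinate $z$ is within $C$ of $\phi_kz_0$ for some $\phi_k\in P$. Take $\phi_0$ to be the identity. Then $\phi_n$ is the product of the \textit{steps} $\psi=\phi_k^{-1}\phi_{k'}$, where $k<k'$ are consecutive clean indices. A step moves $z_0$ by at most $(k'-k)T+C$, so it has at most $Ce^{C_0(k'-k)T}$ possible values. Call it \textit{short} if $k'=k+1$. The numbers $k'-k$ for the other steps add up to at most $2\epsilon n$.

\medskip
\noindent\textit{The action of a short step.} Let $R\subset H$ be the span of $\cC$. Its symplectic orthogonal $R^\perp$ is the image of $H_1(S-\cC;\R)$, and $P$ acts on $R^\perp$, fixing $R$. We claim that short steps act on $R^\perp$ in at most $Ce^{(w-p)T}$ ways.

Only the tori contribute. In a torus $Y$, fix simple curves $\alpha,\beta$ that meet once. The image of $H_1(Y;\Z)$ is $\Z\alpha\oplus\Z\beta\oplus\Z^{r_Y}$, and a step $\psi$ acts on it by
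$$(x,y)\mapsto(Ax,\,y+Wx),\qquad A\in SL_2(\Z),$$
where $W$ is an integer matrix with $r_Y$ rows. Translate the segment by a lift of $\phi_k^{-1}$. Then $\alpha,\beta$ have length at most $C$ on $X_{kT}$, and $\psi\alpha,\psi\beta$ have length at most $C$ on $X_{(k+1)T}$. On the other surface, each pair has extremal length at most $Ce^{2T}$, and so hyperbolic length at most $Ce^T$. A nonperipheral simple geodesic in $Y$ stays outside the collars, where the geometry is bounded. Its homology coordinates are therefore at most $C$ times its length. Applying this to $\psi$ and $\psi^{-1}$ gives
\begin{equation}\label{e:AW}
\|A\|,\ \|W\|,\ \|WA^{-1}\|\leq Ce^T.
\end{equation}

We also need a lower bound on $\|A\|$. On $X_{kT}$ the classes $\alpha,\beta$ have Hodge norm at most $C$, and $\langle\alpha,\beta\rangle=\pm1$. Since $V$ is isotropic, one of them, say $\alpha$, has Hodge distance at least $1/C$ from $V$. Since $V$ is Lagrangian, some $v\in V$ with $\|v\|_{kT}=1$ has $\langle\alpha,v\rangle\geq1/C$. Condition (1) now gives $\|\alpha\|_{(k+1)T}\geq e^T/C$. On the other hand, $\alpha$ is a combination of $\psi\alpha,\psi\beta$ with coefficients at most $\|A\|$, and of boundary classes with coefficients at most $Ce^T$. The boundary classes have Hodge norm at most $C\sqrt{\delta'}$. For small $\delta'$ we conclude that $\|A^{-1}\|=\|A\|\geq e^T/C$.

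There are at most $Ce^{2T}$ choices of $A$. Given $A$, the bounds \eqref{e:AW} confine each row of $W$ to a rectangle with sides $Ce^T$ and $C$. Such a rectangle contains at most $Ce^T$ lattice points. So $Y$ contributes at most $Ce^{(2+r_Y)T}$ possibilities, and the claim follows.

\medskip
\noindent\textit{The action of the product.} Fix a lift of each element of $P$ to a mapping class of $S$. The lifts act on $H$ by integral symplectic maps fixing $R$ pointwise. In the group of all such maps, those that also fix $R^\perp$ pointwise have the form $\mathrm{id}+N$ with $N\colon H/R^\perp\to R$. They form a free abelian subgroup of rank at most $g^2$. This subgroup is central, because the whole group acts trivially on $R$ and on $H/R^\perp$.

Choose one short step for each action on $R^\perp$ that occurs. On $H$, any short step differs from a chosen one by a central element from a finite set that does not depend on $n$. A product of at most $n$ such central elements has at most $(C_Tn)^{g^2}$ values, with $C_T$ independent of $n$. There are at most $2^n$ choices for the set of clean indices. So the product of the lifted steps acts on $H$ in at most
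\begin{equation}\label{e:products}
2^n\,\bigl(Ce^{(w-p)T}\bigr)^n\,\bigl(Ce^{C_0T}\bigr)^{2\epsilon n}\,(C_Tn)^{g^2}\leq e^{(w-p+C_0\epsilon)L}
\end{equation}
ways, for $T$ and then $n$ large.

\medskip
\noindent\textit{Twisting along $\cC$.} Fix one action counted in \eqref{e:products}, and one product $\phi$ that has it. Any other product with this action differs from $\phi$ by an element of the Torelli group that fixes $\cC$ and belongs to a finite set independent of $\delta'$. Applying that element to the endpoint of the segment brings $z$ within $C$ of $\phi z_0$. It changes each twist by an amount bounded independently of $\delta'$. As $\operatorname{Im}\zeta_c\geq1/\delta'$, it moves $\zeta_c$ a distance at most $1$ when $\delta'$ is small. Thus we need only count points with $z$ within $C$ of $\phi z_0$, and with each $\zeta_c$ within $L+C$ of its value $\zeta_c^0$ at $Z$.

Specify the integer parts of the numbers $\log\operatorname{Im}\zeta_c$, in at most $(CL)^{3g}$ ways. Twists about separating curves lie in the Torelli group, so no further choice is needed for these curves. Next consider the curves in one of the $p$ nonzero classes. Let $M$ and $M'$ be the largest values of $\operatorname{Im}\zeta_c^0$ and of $\operatorname{Im}\zeta_c$ among them. The distance formula in $\mathbb{H}$ gives
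$$M'/M\leq Ce^{2L},\qquad |\theta_c-\theta_c^0|\leq Ce^L\sqrt{MM'}.$$
Twists about these curves agree modulo the Torelli group. We may therefore transfer all of the twisting, up to an error of $1$ on each curve, to a curve with $\operatorname{Im}\zeta_c\geq M'/e$. There it needs to be specified only up to an error of $M'$. This leaves at most $C(1+e^L\sqrt{M/M'})$ choices. The class contributes a factor of at most $C\sqrt{M'/M}$ to $G(Z')/G(Z)$, and the product of these two numbers is at most $Ce^L$. Classes not represented in $\cC$ contribute a factor of at most $C$ in all.

By Theorem \ref{t:minsky}, these choices locate the endpoint in Torelli space up to distance $C$, so they leave at most $C$ possibilities for $Z'$. The sum in the lemma is therefore at most $(CL)^{3g}e^{pL}G(Z)$ times the bound \eqref{e:products}. Lemma \ref{l:weight} completes the proof.
\end{proof}

\begin{proposition}\label{p:upper}
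For every $g\geq1$, the packing dimension of $\cK_g$ is at most $h(g)/2$.
\end{proposition}

\begin{proof}
For $g=1$ the Lagrangian Grassmannian is a circle, so let $g\geq2$. Fix $0<\epsilon<1$, an integer $r\geq6g/\epsilon^2$, and $\delta_1<\delta_0$. For $i=1,\dots,r$, apply Lemma \ref{l:block} with $\delta=\delta_i$ to obtain $T_i$, $n_i$ and $\delta'=\delta_{i+1}$.

For each $X$, choose an integer $t_0$ after which condition (1) holds and the geodesics shorter than $\delta_{r+1}$ form an admissible multicurve. This is possible by Lemmas \ref{l:contraction} and \ref{l:genusone}. Divide the structures $X$ into countably many families, according to $t_0$, a point of $\cN$ within $1$ of $X_{t_0}$, and an integer $K$ as in Lemma \ref{l:contraction}. It suffices to treat one family.

A surface has at most $3g-3$ simple closed geodesics shorter than $\delta_0$. So each $X_s$ with $s\geq t_0$ is clean for all but at most $6g$ of the pairs $(\delta_i,\delta_{i+1})$. Given $X$ and a large integer $t$, there is therefore an index $i$ for which at most $\epsilon^2t$ integer times in $[t_0,t_0+t)$ fail to be clean. Consider the segments of length $L=n_iT_i$ with integer endpoints in this interval. At most $2\epsilon^2t$ of them have an endpoint that is not clean. At most $2\epsilon t$ have more than $\epsilon n_i$ sample points that are not clean, because each time is a sample point of at most $n_i+1$ segments. By averaging over the $L$ possible offsets, we can cut the interval into consecutive segments of length $L$ and two shorter end pieces, so that the segments which are not good have total length at most $4\epsilon t$.

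There are at most a constant times $e^{\epsilon t}$ choices for $i$, the offset, and the set of good segments. For each choice, apply Lemma \ref{l:block} to the good segments. To the other pieces apply the general bound $\sum G(Z')\leq e^{C_0L}G(Z)$, where $Z'$ runs over all points of $\cN$ within $L+2$ of $Z$. Since $G\geq1$, we find that the surfaces $X_{t_0+t}$ of our family lie within distance $1$ of a set of
$$O\bigl(e^{(h(g)+C_0\epsilon)t}\bigr)$$
points of $\cN$.

If two of these surfaces lie near the same point, their Hodge norms agree up to a factor $e^2$. By Lemma \ref{l:contraction}, their Lagrangians then satisfy $\dist(V,V')\leq e^2K^2e^{-2t}$. So the Lagrangians of the family have upper box dimension at most $(h(g)+C_0\epsilon)/2$. Let $\epsilon\to0$.
\end{proof}

\section{Constructing flows with $g$ ergodic components}\label{s:lower}

Let $g\geq3$, and put $m=\lfloor2(g-1)/3\rfloor$ and $j=g-m$. Then $j\geq2$, $m\leq2j-2$, and
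$$h(g)=4m+3j-3.$$
We first assemble $S$ from a trivalent diagram with $m$ tori. We then build mapping classes that act independently on its tori and annuli, and we obtain flows from infinite products of these.

\medskip
{\bf The diagram:} The oriented edges are labeled by the following $3j-3$ intervals of integers: the singletons $\{e\}=[e,e]$ for $1\leq e\leq j$, the intervals $[1,e]$ for $2\leq e\leq j$, and the intervals $[e,j]$ for $2\leq e\leq j-1$. For each $2\leq e\leq j$ there is a \textit{merging} vertex, where $[1,e-1]$ and $\{e\}$ end and $[1,e]$ begins. For each $1\leq e\leq j-1$ there is a \textit{splitting} vertex, where $[e,j]$ ends and $\{e\}$ and $[e+1,j]$ begin. The graph has $2j-2$ vertices and first Betti number $j$. For each $e$, the edges whose labels contain $e$ form a directed cycle.

\medskip
{\bf The pieces:} Assign the torus $\R^2/\Z^2$ to $m$ of the vertices, and the sphere $\R^2\cup\{\infty\}$ to the others. In each piece mark the points
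$$0,\qquad p_1=\pm(\tfrac1{100},\tfrac1{10}),\qquad p_2=\pm(\tfrac1{100},\tfrac15),$$
with the sign $+$ at splitting vertices and $-$ at merging vertices. The two segments joining $0$ to the $p_i$, oriented upward, are the \textit{chords}. They lie in the square $Q=[-\frac14,\frac14]^2$. Their initial points are \textit{sources} and their terminal points are \textit{sinks}. Blow up each marked point to its circle of directions.

For each edge take an annulus $(\R/\Z)\times[0,1]$, with its core oriented to the right. Glue its bottom to a sink of the initial vertex and its top to a source of the terminal vertex, respecting orientations. Of the two edges that merge or split at a vertex, attach the one with the smaller labels to the left-hand chord. Fix an arc $J\subset\R/\Z$ of length $\frac14$. Make the gluings so that $J$ corresponds to the directions in which a curve with tangent in the closed first quadrant can leave the source or reach the sink. The resulting closed surface has genus $j+m=g$, and we take it as $S$.

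For $1\leq e\leq j$, let $a_e$ be the core of the annulus $\{e\}$. Let $b_e$ be a closed curve that follows the directed cycle of $e$, running beside the chords and crossing the annuli inside $J\times[0,1]$. Drawing the $b_e$ from left to right in the order of their indices makes them simple and disjoint. In the vertex pieces we draw them inside $Q$, with slope greater than $5$. For $j<i\leq g$, let $a_i,b_i$ be the horizontal and vertical circles through $(\frac12,\frac12)$ in the $(i-j)$-th torus. The classes $a_i,b_i$, $1\leq i\leq g$, form a symplectic basis, which we take to be orthonormal. Intersecting with this basis shows that the core of the annulus $I$ has class $\sum_{e\in I}a_e$.

Call an embedded oriented multicurve \textit{positive} if, after an isotopy,
\begin{enumerate}
\item in each torus it consists of closed curves and of arcs from sources to sinks, with tangent vectors in the closed first quadrant;
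\item in each sphere it consists of arcs parallel to the chords;
\item in each annulus it consists of copies of the core, or of arcs from $J\times\{0\}$ to $J\times\{1\}$ that wind to the right a nonnegative number of times.
\end{enumerate}
For example, $b_1\cup\dots\cup b_g$ is positive.

\begin{lemma}\label{l:track}
There is an oriented train track $\tau\subset S$ that carries every positive multicurve. The total weight that a positive multicurve $\gamma$ puts on $\tau$ is at most $C_0|[\gamma]|$.
\end{lemma}

Here a train track is any embedded branched $1$-manifold, with no condition on its complement.

\begin{proof}
Cut each torus into rectangles along the horizontal and vertical circles through its marked points. Cut each annulus into a rectangle along a vertical segment that misses $J$. A positive multicurve enters a rectangle through the left side, the bottom, or a source at the lower left corner. It leaves through the right side, the top, or a sink at the upper right corner. Put a switch in each rectangle, with a branch for each entrance and exit, and use the chords in the spheres. This defines $\tau$.

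Suppose a nonnegative weight on $\tau$ is null-homologous. Intersecting with the cores shows that no weight crosses an annulus. Intersecting with horizontal and vertical circles then shows that no weight lies in a torus. What remains is a nonnegative combination of cores, and it must vanish by the formula for their classes. The bound now follows from the compactness of the set of weights of total mass one.
\end{proof}

Let $\Pi_i$ be the plane spanned by $a_i$ and $b_i$, and let $\Sigma_i=\{xa_i+yb_i:0\leq x\leq2y\}$.

\begin{lemma}\label{l:maps}
Let $\epsilon$ be small and $N\geq\epsilon^{-8}$. There is a set $\cM(N,\epsilon)$ of at least $\epsilon^{C_0}N^{h(g)}$ mapping classes, with distinct actions on $H$, such that each of them has the following properties.
\begin{enumerate}
\item It takes positive multicurves to positive multicurves.
\item It acts on $H$ by $M^0+E$, where $\|M^0\|\leq C_0N$ and $\|E\|\leq C_0\epsilon N$. The map $M^0$ preserves each $\Pi_i$, and it takes each nonzero $v\in\Sigma_i$ to a positive vector with slope in $[\frac45,\frac65]$ and norm at least $N|v|/C_0$.
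\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Maps of a torus.} There are at least $N^2/C_0$ coprime pairs of integers $a,c\in[N,1.1N]$. By Dirichlet's theorem, $c/a$ lies within $1/(q\sqrt N)$ of a reduced fraction with denominator $q\leq\sqrt N$. The number of pairs for which this can happen with $q<N^{1/4}$ is at most
$$\sum_{q<N^{1/4}}O(q)\cdot N\cdot O(\sqrt N/q)=O(N^{7/4}).$$
Discard these pairs. Complete each remaining pair to a matrix $A=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in SL_2(\Z)$ with $b\in[1.2N,2.3N]$. All entries of $A$ lie in $[N,3N]$. It takes the cone $\{6y\geq-x,\ 6x\geq-y\}$ to positive vectors with slope $c/a+O(N^{-2})$.

Let $\kappa>0$ be a small absolute constant. For $i=1,2$ we look for $z_i\in\Z^2$ satisfying
\begin{equation}\label{e:return}
A(\epsilon p_i+\xi_i)=\epsilon p_i+\xi_i'+z_i,\qquad|\xi_i|,|\xi_i'|\leq\kappa\epsilon.
\end{equation}
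As $\xi_i$ runs over $[0,\kappa\epsilon]\times\{0\}$, the left side crosses at least $\kappa\epsilon N-1$ of the vertical lines through the points $\epsilon p_i+\Z^2$. The heights of the crossings form an arithmetic progression with difference $c/a$. Any $q$ consecutive terms lie, modulo $1$, within $1/q$ of $q$ equally spaced points. Since $N^{1/4}\leq q\leq N^{1/2}$ and $\epsilon\geq N^{-1/8}$, at least $\epsilon^2N/C_0$ distinct vectors $z_i$ satisfy \eqref{e:return}. For all of them,
\begin{equation}\label{e:zsmall}
|z_i|,\ |A^{-1}z_i|\leq C_0\epsilon N.
\end{equation}

For each triple $(A,z_1,z_2)$, choose diffeomorphisms $F,F'$ of the torus, supported in the discs of radius $\epsilon/50$ about the points $\epsilon p_i$, such that $F(\epsilon p_i)=\epsilon p_i+\xi_i$ and $F'(\epsilon p_i+\xi_i')=\epsilon p_i$. Their derivatives can be taken within $O(\kappa)$ of the identity. Let $\sigma_0$ be a circle diffeomorphism equal to $x\mapsto\epsilon x$ on $[-\frac14,\frac14]$, put $\sigma=\sigma_0\times\sigma_0$, and define
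$$\phi=\sigma^{-1}\circ F'\circ A\circ F\circ\sigma.$$
This map fixes the three marked points. If $\kappa$ is small, the derivative of $F'AF\sigma$ takes the closed first quadrant to positive vectors of slope less than $2$. So $\phi$ preserves the first quadrant, and the image vectors have slope less than $2$ at points of $Q$. We have obtained at least $\epsilon^4N^4/C_0$ maps $\phi$.

\medskip
\noindent\textit{Maps of $S$.} Choose one such $\phi$ on each torus, and the identity on each sphere. On the boundary circles these maps take $J$ into $J$. Extend them over the annuli so that $J\times[0,1]$ is mapped into itself. Then twist each annulus $I$ to the right $k_I$ times, where
$$k_I\in[N,2N]\ \text{ if $I$ is a singleton},\qquad k_I\in[2,\epsilon N]\ \text{ otherwise}.$$
Call the resulting map $\Psi$. Let $D$ be the product of the Dehn twists about $b_1,\dots,b_j$ that acts by $v\mapsto v+\sum_{e\leq j}\langle v,b_e\rangle b_e$. The set $\cM(N,\epsilon)$ consists of the maps $D\Psi$. The number of choices is at least $\epsilon^{C_0}N^{4m+3j-3}$.

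If $\gamma$ is positive, then so is $\Psi\gamma$. Moreover $\Psi\gamma$ can be drawn to cross $b_1,\dots,b_j$ only from left to right. In the tori this follows by comparing slopes. In the spheres there need be no crossings. In the annuli it holds once the arcs are straightened, because $k_I\geq2$. Hence $D\Psi\gamma$ is obtained from $\Psi\gamma$ by adding parallel copies of the $b_e$ and smoothing all crossings according to the orientations. This operation preserves positivity, which proves (1).

\medskip
\noindent\textit{The action on $H$.} The map $\Psi$ fixes $a_1,\dots,a_j$, so it does not change the $b_1,\dots,b_j$ coordinates of any class. On the plane of a torus it acts by $A$, modulo $a_1,\dots,a_j$. If $b_e$ follows the $i$-th chord of a torus, then the components of $\Psi b_e$ and $\Psi^{-1}b_e$ in the plane of that torus are $\pm z_i$ and $\mp A^{-1}z_i$. If $b_e$ misses the torus, they are zero. By \eqref{e:zsmall} these components are $O(\epsilon N)$. For a unit vector $v$ in the plane of a torus, the $a_e$ coordinate of $\Psi v$ is $\langle\Psi v,b_e\rangle=\langle v,\Psi^{-1}b_e\rangle=O(\epsilon N)$.

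The remaining entries are
\begin{equation}\label{e:twists}
\langle\Psi b_e,b_{e'}\rangle=\sum_{I\ni e,e'}k_I+\beta_{ee'},\qquad 1\leq e,e'\leq j,
\end{equation}
where $\beta_{ee'}$ does not depend on the $k_I$. Up to a bounded error, $\beta_{ee'}$ counts crossings in the tori. After applying $\sigma$, these are crossings of an arc of length $O(\epsilon N)$ and slope less than $2$ with an arc of length $O(\epsilon)$ and slope greater than $5$. A lift of the first arc to $\R^2$ meets $O(\epsilon N)$ lifts of the second, each at most once. Thus $\beta_{ee'}=O(\epsilon N)$.

This proves (2), where $M^0$ has the block $A$ for each torus and the block $\bigl(\begin{smallmatrix}1&k\\1&k+1\end{smallmatrix}\bigr)$, $k=k_{\{e\}}$, for each $e\leq j$. Finally, the action of $D\Psi$ determines each $A$ and each $z_i$, since every chord is followed by some $b_e$. It therefore determines the numbers $\beta_{ee'}$. Taking $e,e'$ in \eqref{e:twists} to be the endpoints of $I$, we recover $k_I$ by downward induction on the length of $I$. So the actions are distinct.
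\end{proof}

\begin{lemma}\label{l:cantor}
There is a set of Lagrangians of Hausdorff dimension at least $h(g)/2$, each of which is spanned by asymptotic cycles of a single measured foliation carried by $\tau$.
\end{lemma}

\begin{proof}
Put $N_n=\exp(n^2)$, $\epsilon_n=\exp(-n^{3/2})$ and $\cM_n=\cM(N_n,\epsilon_n)$ for $n\geq n_0$, with $n_0$ large. Choose $\Phi_n\in\cM_n$ for each $n$, and let $M_n$ be its action on $H$.

Let $\Sigma_i(\rho)$ be the cone of vectors $v+v'$ with $v\in\Sigma_i$, $v'\perp\Pi_i$ and $|v'|\leq\rho|v|$. By Lemma \ref{l:maps}, there is a constant $K$ such that, for $\rho\leq1$, the map $M_n$ takes $\Sigma_i(\rho)$ into $\Sigma_i(K(\rho+\epsilon_n))$ and expands its vectors by at least $N_n/K$. Put
$$\rho_n=\sum_{l\geq n}K^{l-n+1}\epsilon_l.$$
Then $M_n\Sigma_i(\rho_{n+1})\subset\Sigma_i(\rho_n)$, and all $\rho_n$ are as small as we like if $n_0$ is large.

Along a subsequence of $l\to\infty$, the unit vectors in the directions $M_n\cdots M_lb_i$ converge, for all $n$ and $i$, to vectors $w_{n,i}\in\Sigma_i(\rho_n)$. For each $n$ these $g$ vectors are nearly orthonormal, and their intersection numbers vanish. They span a Lagrangian $V_n$, and $M_nw_{n+1,i}$ is a multiple of $w_{n,i}$. After increasing $K$, we therefore have
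\begin{equation}\label{e:conformal}
V_n=M_nV_{n+1},\qquad\|M_n\|\leq KN_n,\qquad|M_n^{-1}v|\leq K|v|/N_n\quad\text{for } v\in V_n.
\end{equation}
Let $V=V_{n_0}$. If two sequences agree through the index $n$, then \eqref{e:conformal} and the invariance of the intersection form give $\dist(V,V')\leq\prod_{l\leq n}(K/N_l)^2$. So $V$ does not depend on the subsequence, and it depends continuously on $(\Phi_n)$.

\medskip
\noindent\textit{The foliation.} The multicurve $\Phi_{n_0}\cdots\Phi_l(b_1\cup\dots\cup b_g)$ is positive. Thicken each component $\gamma_i$ to a band of width $1/|[\gamma_i]|$. This gives a measured foliation carried by $\tau$, whose weights are bounded by Lemma \ref{l:track}. Its return map to a union of transversals, one for each branch, is an interval exchange with combinatorics independent of $l$. The indicator function of the $i$-th band is invariant. Pass to a further subsequence along which the weights converge and these functions converge weakly. The limit functions are invariant under the limit interval exchange, and their asymptotic cycles are the vectors $w_{n_0,i}$.

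\medskip
\noindent\textit{The dimension.} Let $\nu$ be the distribution of $V$ when the $\Phi_n$ are chosen uniformly and independently. Put $r_n=\prod_{l\leq n}(KN_l)^{-2}$. Suppose two sequences give $\dist(V,V')\leq r_n$ and agree before some index $l\leq n$. Applying $M^{-1}$ to two Lagrangians multiplies their distance by at most $\|M\|^2$, so $\dist(V_l,V_l')\leq N_l^{-2}$.

By \eqref{e:conformal}, the columns of $M_l$ have norm at most $KN_l$. They lie within $K/N_l$ of $V_l$, because $\langle M_lu,v\rangle=\langle u,M_l^{-1}v\rangle$. The same holds for $M_l'$ and $V_l'$. Hence the intersection numbers between columns of $M_l$ and columns of $M_l'$ are bounded by a constant. Up to sign and order, these are the entries of the integer matrix $M_l^{-1}M_l'$. So, given $M_l$, there are at most $C_0$ possibilities for $M_l'$.

It follows that a set of diameter at most $r_n$ has $\nu$-measure at most
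$$\prod_{l\leq n}\frac{C_0}{\#\cM_l}\leq r_n^{h(g)/2-o(1)}.$$
Since $\log r_{n+1}/\log r_n\to1$, the mass distribution principle gives the lemma.
\end{proof}

It remains to see that enough of these foliations are minimal flows on all of $S$.

\begin{lemma}\label{l:minimal}
Apart from a set of packing dimension less than $h(g)/2$, every Lagrangian $V$ spanned by asymptotic cycles of a measured foliation carried by $\tau$ belongs to $\cK_g^{min}$.
\end{lemma}

\begin{proof}
Decompose the foliation into periodic and minimal components. They are supported on disjoint annuli and subsurfaces $S_i$. Let $g_i$ be the genus of $S_i$. Suspending the return map of the $i$-th minimal component gives a minimal translation flow on the closed surface obtained by capping $S_i$. Choose a symplectic lattice $\Lambda_i\subset H_1(S_i;\Z)$ that maps isomorphically to the homology of this closed surface, and let $V_i\subset\Lambda_i\otimes\R$ be the span of the asymptotic cycles of that flow. Let $B\subset H$ be the span of the cores of the annuli and the boundary curves of the $S_i$.

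The space $B$ is isotropic and orthogonal to every $\Lambda_i$, so $\dim B\leq g-\sum g_i$. Also $\dim V_i\leq g_i$ and $V\subset B\oplus\bigoplus V_i$. Since $\dim V=g$, equality holds throughout. If some $g_i$ equals $g$, then $V\in\cK_g^{min}$. Otherwise, split the orthogonal complement of $\bigoplus\Lambda_i$ into symplectic lattices of rank two, each meeting the rational Lagrangian $B$ in a line. We obtain an integral symplectic splitting of $H$ with at least two summands, in which $V$ is a direct sum of members of sets $\cK_{g'}$ with $g'<g$.

There are countably many splittings. By Proposition \ref{p:upper}, the Lagrangians belonging to one of them have packing dimension at most $\sum h(g')/2$. Now $h(1)+h(1)=h(2)$, and $h(a)+h(b)<h(a+b)$ whenever $a+b\geq3$. For $a\leq2\leq b$ this holds because $h(a)=2a$ and $h(b+a)-h(b)\geq3a$. For $a,b\geq3$ it holds because $h(a)+h(b)\leq11(a+b-2)/3$. As $g\geq3$, we get $\sum h(g')<h(g)$.
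\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:upper} bounds the packing dimension of $\cK_g$ by $h(g)/2$. For $g\geq3$, Lemmas \ref{l:cantor} and \ref{l:minimal} show that the subset $\cK_g^{min}$ has Hausdorff dimension at least $h(g)/2$. For $g=2$, glue two flat tori along a vertical slit. The asymptotic cycle of each torus can point in any direction in its homology, so $\cK_2$ contains a product of two circles.
\end{proof}

\section{Subspaces of smaller dimension}\label{s:words}

Fix a permutation of $d$ letters. For a positive vector $\lambda\in\R^d$, let $T_\lambda$ be the corresponding exchange of half-open intervals $I_a$. It translates $I_a$ by $(\Omega\lambda)_a$, where $\Omega$ is an antisymmetric matrix. Write $\Omega(u,u')=u^{\mathsf T}\Omega u'$. For $\lambda$ of total length one, let $U(\lambda)$ be the set of vectors $(\int_{I_a}f)_a$, where $f$ is invariant and $0\leq f\leq1$. Implied constants in this section do not depend on $\lambda$ or $n$.

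\begin{proposition}\label{p:classes}
For every $n$, the vectors $\lambda$ of total length one can be divided into $O(n^d)$ classes so that $\Omega(u,u')=O(n^{-2})$ whenever $u\in U(\lambda)$, $u'\in U(\lambda')$, and $\lambda,\lambda'$ lie in the same class.
\end{proposition}

\begin{proof}
For a word $w$, let $[w]$ be the interval of points whose itinerary under $T=T_\lambda$ begins with $w$. Let $\Gamma$ be the Rauzy graph. Its vertices and edges are the words of lengths $n$ and $n+1$ with nonempty intervals, and each edge runs from its prefix to its suffix. It has $O(n)$ edges. A \textit{circulation} is a function on the edges with equal inflow and outflow at each vertex. Summing over the edges with a given first letter turns a circulation into a vector in $\R^d$, its \textit{letter vector}, and we evaluate $\Omega$ on circulations in this way. An invariant function $f$ gives the circulation $u(e)=\int_{[e]}f$.

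\medskip
\noindent\textit{Realizing circulations.} Let $b$ be a positive circulation with letter vector $\lambda'$. Lay out intervals of lengths $b(e)$ in the order of the intervals $[e]$. Their images under $T_{\lambda'}$ come in the order of the intervals $T[e]$. The intervals of the edges leaving a vertex $w$ are consecutive, and so are the images of the intervals of the edges entering $w$. These two groups have the same total length, and in both cases the groups come in the order of the intervals $[w]$. So the two groups cover the same interval. Thus every orbit of $T_{\lambda'}$ follows a path in $\Gamma$, the Rauzy graph of $T_{\lambda'}$ is $\Gamma$, and the interval of $e$ has length $b(e)$.

In particular, $\lambda'$ determines both $\Gamma$ and $b$. It follows that $\Gamma$ has first Betti number at most $d$. It therefore consists of at most $3d$ \textit{branches}, that is, maximal unbranched paths or cycles. A circulation is constant on each branch.

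\medskip
\noindent\textit{A local formula.} Let $s(e,e')$ be $1$, $0$ or $-1$ according as $[e]$ is to the right of, equal to, or to the left of $[e']$. Define $s'(e,e')$ likewise using $T[e]$ and $T[e']$. For any circulations,
\begin{equation}\label{e:local}
2\,\Omega(u,u')=\sum_{e,e'}s'(e,e')u(e)u'(e')-\sum_{e,e'}s(e,e')u(e)u'(e').
\end{equation}
Since inflow equals outflow, the terms of the first sum with distinct terminal vertices cancel the terms of the second with distinct initial vertices. Only $O(1)$ terms remain, and each involves two edges with a common vertex.

\medskip
\noindent\textit{Short cycles.} Call a branch \textit{short} if it has fewer than $n/(6d)$ edges. Let $c_1,\dots,c_r$ be the simple directed cycles made of short branches, and let $q_i\leq n/2$ be the length of $c_i$. A vertex on both $c_i$ and $c_l$ is a word of length $n$ with periods $q_i$ and $q_l$. By the theorem of Fine and Wilf its two periodic extensions agree, so $c_i=c_l$. Thus the $c_i$ are disjoint, $r\leq d$, and $\Omega(c_i,c_l)=0$ by \eqref{e:local}.

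Let $u$ be the circulation of an invariant function $0\leq f\leq1$. Its total mass is at most one, so it is $O(1/n)$ on every branch that is not short. Let $\xi_i$ be its minimum on $c_i$, and write $u=\sum\xi_ic_i+u_0$. The nonnegative circulation $u_0$ is a combination of simple cycles, none of which is made of short branches alone. Hence $u_0=O(1/n)$ on every edge. By \eqref{e:local}, the numbers $\eta_i=\Omega(c_i,u)$ are $O(1/n)$. For two such circulations on the same graph, possibly coming from different $\lambda$, we obtain
\begin{equation}\label{e:pairing}
\Omega(u,u')=\sum_i(\xi_i\eta_i'-\eta_i\xi_i')+O(n^{-2}).
\end{equation}

Fix an edge $e$ of $c_i$. On $[e]$, the map $T^{q_i}$ is a translation by some number $\delta$. The nondecreasing function $F(x)=\int_0^xf$ satisfies $F(Tx)-F(x)=(\Omega u)_a$ on $I_a$, so $F(x+\delta)-F(x)=\eta_i$ on $[e]$. If $\delta=0$, then $\eta_i=0$. Otherwise
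$$\xi_i=u(e)+O(1/n)=\frac{|[e]|}{\delta}\,\eta_i+O(1/n).$$
Put $M_i=\lceil n/q_i\rceil$. In both cases the point $(q_i\xi_i,n\eta_i)$ is bounded, and it lies within $O(1/M_i)$ of a line through the origin that depends on $\lambda$ but not on $f$.

Divide the lines through the origin into $M_i$ equal sectors. Put two vectors $\lambda$ in the same class if they have the same graph $\Gamma$ and, for each $i$, their lines lie in the same sector. Within a class, $q_in(\xi_i\eta_i'-\eta_i\xi_i')=O(1/M_i)$. By \eqref{e:pairing}, $\Omega(u,u')=O(n^{-2})$.

\medskip
\noindent\textit{Counting the classes.} There are at most $\sum_\Gamma\prod_iM_i$ classes. Each $\Gamma$ carries a positive circulation, so each branch lies on a simple directed cycle. Adding one such cycle for each branch gives an integer circulation $b$ with $1\leq b\leq3d$. The circulations $b+\sum k_ic_i$ with $1\leq k_i\leq M_i$ are positive and have total mass $O(n)$. As shown above, the letter vector of such a circulation determines $\Gamma$ and the $k_i$. These letter vectors are points of $\Z^d$ of norm $O(n)$, so $\sum_\Gamma\prod_iM_i=O(n^d)$.
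\end{proof}

\begin{proof}[Proof of Theorem \ref{t:subspaces}]
On a surface in a stratum of dimension $d$, take a transversal segment that starts at a cone point, meets every vertical leaf and saddle connection, and ends on a suitable separatrix. Its return map exchanges at most $d$ intervals. Closing up the return orbits defines a linear map from the space of letter vectors to $H$. This map pulls the intersection form back to $\pm\Omega$, and it takes the letter vector of an invariant function to its asymptotic cycle; see \cite{Viana}. Only countably many permutations and linear maps occur, so we fix one of each. By \eqref{e:density}, $V(X)$ is the union of the integer dilates of the image of $U(\lambda)-U(\lambda)$.

Fix $n$ and a class from Proposition \ref{p:classes}. Let $B\subset H$ be the convex hull of the ball of radius $n^{-2}$ about the origin and the images of the sets $U(\lambda)-U(\lambda)$, for $\lambda$ in this class. The set $B$ is bounded independently of $n$, and the intersection form is $O(n^{-2})$ on $B\times B$. The determinant of $2g$ vectors is, up to sign, the Pfaffian of their intersection matrix. So every simplex in $B$ has volume $O(n^{-2g})$, and hence so does the convex set $B$. Since $B$ contains a ball of radius $n^{-2}$, it is covered by $O(n^{2g})$ such balls.

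The $k$-tuples of vectors in the image of a single set $U(\lambda)-U(\lambda)$ are therefore covered by $O(n^{d+2gk})$ balls of radius $n^{-2}$. Taking countable unions, the $k$-tuples that lie in a single $V(X)$ have packing dimension at most $gk+d/2$. The set of independent such tuples is locally the product of the corresponding set of subspaces with $GL_k(\R)$. The subspaces thus have packing dimension at most $k(g-k)+d/2$.

The isotropic Grassmannian has dimension $2k(g-k)+k(k+1)/2$, and $d\leq4g-3$. The difference of the two dimensions is at least
$$k(g-k)+\frac{k(k+1)}2-2g+\frac32.$$
This equals $\frac12$ when $k=2$, and it increases with $k$ up to $k=g$. There are finitely many strata of genus $g$, so the subspaces that occur form a set of Lebesgue measure zero.
\end{proof}

\end{document}
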